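\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{rem}[example]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[example]{Definition}
\theoremstyle{plain}
\newtheorem{prop}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{thm}[example]{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title[Complete intersections of mixed degrees]{Rational moduli spaces for complete intersections of mixed degrees}
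\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth complete intersections of given degrees in $\bbP^{n-1}$ have a unirational moduli space. Suppose that the degrees are neither $(d,\ldots,d)$ nor $(2,d,\ldots,d)$. We prove that the moduli space is then rational, under a divisibility condition on $n$. The condition always holds in $\bbP^3$, $\bbP^4$ and $\bbP^5$. It holds in every projective space if the degrees, each multiplied by the number of times it occurs, have no common factor.
\end{abstract}

\maketitle

\section{Introduction}

A complete intersection in $\bbP^{n-1}$ has \emph{type} $\dd=(d_1^{m_1},\ldots,d_s^{m_s})$ if it is cut out by $m_j$ equations of degree $d_j$ for each $j$, where $2\le d_1<\ldots<d_s$. The smooth ones, taken up to projective equivalence, form a moduli space $M_n(\dd)$; see \cite{benoist} for the foundations. The coefficients of the equations show that $M_n(\dd)$ is unirational. Whether it is rational is an instance of the rationality problem in invariant theory \cite{boehning, cts}.

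Most of the known results concern very small $n$. Katsylo and Bogomolov \cite{katsylo-binary, bogomolov-katsylo} settled the case of binary forms, and with it that of intersections of two quadrics. Work of Shepherd-Barron, Katsylo, B\"ohning, von Bothmer and Kr\"oker covers plane curves of all but fifteen degrees; an account is given in \cite{boehning}. Cubic surfaces are classical. The types $(2,3)$ in $\bbP^3$ and $(2,2,2)$ in $\bbP^4$ are the canonical curves of genus $4$ and $5$, for which rationality is due to Shepherd-Barron \cite{shepherd-barron} and Katsylo \cite{katsylo-five}.

We call a type \emph{mixed} if it is neither $(d,\ldots,d)$ nor $(2,d,\ldots,d)$. Let $n_0$ be the largest divisor of $n$ all of whose prime factors divide
\[
  \delta:=\gcd(m_1d_1,\ldots,m_sd_s).
\]
Our main result, Theorem \ref{mainthm}, says that $M_n(\dd)$ is rational for every mixed type of positive dimension such that $n_0$ divides $60$. It holds over any field of characteristic zero. It applies whenever $n$ is prime to $\delta$, and to all mixed types in $\bbP^3$, $\bbP^4$ and $\bbP^5$. Examples are the space curves of type $(a,b)$ with $3\le a<b$, and the Calabi-Yau threefolds of type $(2,2,3)$. We prove nothing about the two excluded series of types. Removing the condition on $n_0$ would prove that the field of invariants of two $n\times n$ matrices is stably rational for all $n$; see Remark \ref{rem:necessary}.

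The proof splits off a large affine space from $M_n(\dd)$, and then bounds the number of variables needed to make the remaining factor rational. Bogomolov, B\"ohning and von Bothmer \cite{bbb-affine, bbb-levels} have used this strategy for representations of affine groups. Here the equations of top degree vary in a twisted Grassmannian, which in general has no rational point. We treat it by means of vector bundles with weights, as King and Schofield \cite{king-schofield} and Hoffmann \cite{hoffmann} do for moduli of bundles on a curve.

The bound on the number of variables comes from a lemma of Miyata \cite{miyata} if $n_0=1$. Otherwise we decompose the relevant Brauer class into its primary parts, an idea of Katsylo \cite{katsylo-stable} and Schofield \cite{schofield}. We then use that the invariants of two $q\times q$ matrices form a rational field for $q\le5$ \cite{procesi, formanek3, formanek4, belmans}. The recent case $q=5$ is needed only if $5$ divides $n_0$.

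Section \ref{sec:moduli} describes the parameter space of complete intersections. Section \ref{sec:twisted} collects the facts on Grassmannian bundles and Brauer classes that we need. Theorem \ref{mainthm} is proved in Section \ref{sec:rationality}.

\section{Moduli of complete intersections} \label{sec:moduli}

This section fixes the notation and recalls how complete intersections are parameterized.

We work over a field $k$ of characteristic zero. Varieties are quasi-projective and geometrically integral, and $\sim$ denotes birational equivalence. If an algebraic group $\Gamma$ acts on a variety $Z$, then $Z/\Gamma$ denotes any model of the field $k(Z)^\Gamma$. The action is \emph{almost free} if the general geometric point has trivial stabiliser.

Let $V$ be the $n$-dimensional space of linear forms on $\bbP^{n-1}$, and put $G:=\PGL(V)$. We fix a type $\dd$ with
\[
  m_1+\ldots+m_s\le n-2.
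\]
Let $\dd'$ be the type obtained by omitting the equations of degree $d_s$. So $\dd$ is mixed if and only if $s\ge2$ and $\dd'\ne(2)$. In that case $n\ge4$ and $d_s\ge3$.

Starting with a point $H_0$, we define $G$-varieties
\[
  H_s\longrightarrow H_{s-1}\longrightarrow\ldots\longrightarrow H_0
\]
whose points are homogeneous ideals $I$ in the symmetric algebra $S$ of $V$. Let $E_j$ be the vector bundle over $H_{j-1}$ with fibers $(S/I)_{d_j}$. Let
\[
  H_j\subseteq\Gr_{m_j}(E_j)
\]
be the open locus of $m_j$-dimensional subspaces which, together with $I$, cut out a smooth scheme of codimension $m_1+\ldots+m_j$. Then $H_s$ is dense and open in the Hilbert scheme of smooth complete intersections of type $\dd$; cf.\ \cite{benoist}. Only the birational class of the moduli space matters to us, so we put
\[
  M_n(\dd):=H_s/G.
\]

\begin{thm}[Matsumura-Monsky \cite{matsumura-monsky}, Chen-Pan-Zhang \cite{cpz}] \label{thm:aut}
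In characteristic zero, a general complete intersection of dimension at least $2$ has no nontrivial projective automorphism, unless its type is $(2)$ or $(2,2)$.
\end{thm}

Hence $G$ acts almost freely on $H_{s-1}$ if $\dd$ is mixed and $\dd'\ne(2,2)$.

We will need lower bounds for $e:=\rank(E_s)$. Let $h(n,d)$ be the coefficient of $t^d$ in $(1+t)^{n-3}/(1-t)^3$. It increases with $d$.

\begin{lemma} \label{lemma:hilbert}
Let $\dd$ be mixed. Then $e\ge h(n,d_s)$, and
\[
  h(n,3)=n^2+\frac{n(n-4)(n-5)}{6}\ge n^2.
\]
For $n\ge10$, we have $h(n,3)-n\ge n^2+40$ and $h(n,4)\ge2h(n,3)$.
\end{lemma}
\begin{proof}
An ideal $I\in H_{s-1}$ is generated by a regular sequence, of degrees $a_1,\ldots,a_c\ge2$ with $c\le n-3$. The Hilbert series of $S/I$ is
\[
  (1-t)^{-(n-c)}\prod_{i=1}^c(1+t+\ldots+t^{a_i-1}),
\]
which dominates $(1+t)^{n-3}/(1-t)^3$ coefficientwise. For $l:=n-3$,
\begin{align*}
  h(n,3)&=10+6l+3\tbinom l2+\tbinom l3,\\
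  h(n,4)&=15+10l+6\tbinom l2+3\tbinom l3+\tbinom l4.
\end{align*}
The remaining claims follow from these two formulas.
\end{proof}

\section{Twisted Grassmannians} \label{sec:twisted}

In this section, we recall how Grassmannian bundles behave under twisting, and apply this to the varieties $H_j$.

Let $\sigma$ be a torsor under a connected linear algebraic group $\Gamma$ over a field $F\supseteq k$. The \emph{twist} of a $\Gamma$-variety $R$ is the $F$-variety
\[
  R^\sigma:=(R_F\times\sigma)/\Gamma.
\]
The twist of another $\Gamma$-torsor $\sigma'$ is $\Isom(\sigma,\sigma')$.

If $\Gamma$ acts almost freely on $Z$, then a dense open part of $Z$ is a $\Gamma$-torsor over a model of $Z/\Gamma$. We denote its generic fiber by $\tau_Z$. For every $\Gamma$-variety $R$, the field $k(Z\times R)^\Gamma$ is the function field of $R^{\tau_Z}$.

Suppose moreover that $Z'\to Z$ is an equivariant affine bundle of rank $r$, that is, an equivariant torsor under an equivariant vector bundle. It descends to an affine space over $k(Z)^\Gamma$, so
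\begin{equation} \label{eq:noname}
  Z'/\Gamma\sim Z/\Gamma\times\bbA^r.
\end{equation}
This is the no-name lemma. We also use the slice lemma: if $y\in Y(k)$ has an open orbit and stabiliser $\Gamma_y$, then $(R\times Y)/\Gamma\sim R/\Gamma_y$. See \cite[\S3]{cts} for both.

Torsors under $\PGL_n$ correspond to central simple algebras of degree $n$. Such a torsor is therefore determined up to isomorphism by its Brauer class. Its automorphism group is open in a projective space, and hence rational.

A $\GL(V)$-equivariant vector bundle over a $G$-variety has \emph{weight} $w$ if each scalar $\lambda$ acts on it as $\lambda^w$. The next lemma is standard; cf.\ \cite{king-schofield, hoffmann}. In it, bundles and maps need only be defined over an invariant dense open subset.

\begin{lemma} \label{lemma:weights}
Let $G$ act almost freely on $Z$. Put $K:=k(Z)^G$, and let $\alpha\in\Br(K)$ be the class of $\tau_Z$. Let $E\ne0$ be a bundle of weight $w\ge1$ over $Z$. The index $i:=\ind(w\alpha)$ divides $n$, and the following holds.
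\begin{itemize}
 \item[i)] The ranks of the equivariant subbundles of $E$ are precisely the multiples of $i$ between $0$ and $\rank(E)$. The same is true for quotient bundles.
 \item[ii)] Every bundle of weight $w$ and rank at most $\rank(E)$ is an equivariant quotient of $E$.
 \item[iii)] If $i$ divides $m\le\rank(E)$, then $k(\Gr_m(E))^G$ is purely transcendental over $K$.
\end{itemize}
\end{lemma}
\begin{proof}
The index of $w\alpha$ divides that of $\alpha$, which divides $n$. The bundle $\End(E)$ has weight $0$, so it descends to a central simple $K$-algebra. The bimodule $\Hom(V^{\otimes w},E)$ descends as well, and shows that this algebra has class $w\alpha$. Equivariant subbundles of $E$ correspond to its right ideals, with rank equal to reduced dimension.

By Wedderburn's theorem, $E$ is thus a direct sum of copies of one irreducible bundle of rank $i$. This proves i). The same statement for the direct sum of two bundles proves ii). In iii), we can write $E=E'\oplus E''$ with $\rank(E')=m$. Then $\Hom(E',E'')$ has weight $0$ and is open in $\Gr_m(E)$, so \eqref{eq:noname} applies.
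\end{proof}

\begin{defn}
A Brauer class $\beta$ with $\ind(\beta)\mid n$ is \emph{admissible} if $\ind(d_j\beta)$ divides $m_j$ for all $j$.
\end{defn}

\begin{lemma} \label{lemma:tower}
Let $E'$ be an equivariant quotient bundle of $E_s$ over an invariant dense open subset of $H_{s-1}$, with $\rank(E')\ge m_s$. Put $X:=\Gr_{m_s}(E')$.
\begin{itemize}
 \item[i)] If $G$ acts almost freely on $X$, then the class of $\tau_X$ is admissible.
 \item[ii)] If a $G$-torsor $\tau$ over $F\supseteq k$ has admissible class, then $X^\tau$ is rational over $F$.
 \item[iii)] If $B\subset G$ is the stabiliser of a complete flag in $V$, then $X/B$ is rational.
\end{itemize}
\end{lemma}
\begin{proof}
Up to passing to open subsets, $X$ is obtained from a point in $s$ steps. The $j$th step replaces a $G$-variety $Z$ by $\Gr_{m_j}(E)$, where $E$ is an equivariant quotient of the trivial bundle with fiber $S^{d_j}V$.

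i) The tautological bundle of the $j$th step has weight $d_j$ and rank $m_j$. Pull it back to $X$, and apply Lemma \ref{lemma:weights}.i.

ii) The group $G$ acts freely on the $F$-variety $Z_F\times\tau$, with quotient $Z^\tau$. The associated Brauer class is the image of the class of $\tau$, so it is admissible. By Lemma \ref{lemma:weights}.iii over $F$, the function field of $\Gr_{m_j}(E)^\tau$ is purely transcendental over that of $Z^\tau$. Now use induction on $j$.

iii) Miyata's lemma \cite{miyata} states the following. If a group $\Delta$ acts on a polynomial ring $L[t]$ and preserves the field $L$, then $L(t)^\Delta=L^\Delta(f)$ for some $f\in L[t]$. We apply it to the Zariski dense subgroup $B(k)$ of $B$. Thus it suffices to show that $\Gr_{m_j}(E)\to Z$ is birationally a tower of $B$-equivariant affine bundles of rank one.

Choose a $B$-stable complete flag in $S^{d_j}V$. After shrinking $Z$, its image is a complete flag of invariant subbundles of $E$. Let $E^0$ be the member of corank $m_j$. The complements of $E^0$ form an open subset of $\Gr_{m_j}(E)$, which is a torsor under $\Hom(E/E^0,E^0)$. This vector bundle again has a complete flag of invariant subbundles. Dividing the torsor by the members of that flag gives the required tower.
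\end{proof}

\section{Rationality} \label{sec:rationality}

From now on, $\dd$ is mixed. We begin by splitting off an affine space.

\begin{prop} \label{prop:split}
There is a quotient $E'$ of $E_s$ as in Lemma \ref{lemma:tower} such that $G$ acts almost freely on $X=\Gr_{m_s}(E')$, and
\[
  M_n(\dd)\sim X/G\times\bbA^r\qquad\text{with}\qquad r\ge m_se/2.
\]
If $\dd'\ne(2,2)$, then one can take $r=m_s(e-n)$.
\end{prop}
\begin{proof}
For any quotient $E'=E_s/E''$ of rank at least $m_s$, consider the subspaces of $E_s$ which meet $E''$ trivially. They form a torsor over $X$ under $\Hom(N,E'')$, where $N$ is the tautological bundle. If the action on $X$ is almost free, then \eqref{eq:noname} gives the stated birational equivalence with $r=m_s\rank(E'')$. It remains to choose $E'$.

Suppose $\dd'\ne(2,2)$. Then the action on $H_{s-1}$ is already almost free, by Theorem \ref{thm:aut}. Lemma \ref{lemma:weights}.i provides a quotient $E'$ of rank $n>m_s$. We have $e-n\ge e/2$, because $e\ge n^2$.

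Suppose $\dd'=(2,2)$, so $n\ge5$. Over an algebraic closure, a general ideal $I\in H_1$ is generated by $\sum x_i^2$ and $\sum\lambda_ix_i^2$, for a basis $x_1,\ldots,x_n$ of $V$ which is unique up to order and scalars. The pencil has $n$ singular members, and $n\ge5$ general points on a line have no symmetry. So the stabiliser of $I$ fixes every member of the pencil. Hence it is the group $\Sigma=\{\pm1\}^n/\{\pm1\}$ of sign changes.

The ideal $I$ is generated by linear forms in the $x_i^2$. Therefore
\[
  S/I=\bigoplus_{J\subseteq\{1,\ldots,n\}}\Big(\prod_{i\in J}x_i\Big)\cdot T,
\]
where the subring $T$ generated by the $x_i^2$ is a polynomial ring in $n-2$ variables, and each summand is free of rank one over $T$. The sum of the terms with $|J|=l$ does not depend on the choice of the basis. Its part of degree $d_s$ thus defines an equivariant direct summand $E^{(l)}$ of $E_s$, over an invariant dense open subset of $H_1$.

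Let $l\in\{1,3\}$ if $d_s$ is odd, and $l\in\{2,4\}$ if $d_s$ is even. Then every $J$ with $|J|=l$ contributes to $E^{(l)}$, and $0<l<n$. So $\rank(E^{(l)})\ge n>m_s$, and no nontrivial element of $\Sigma$ acts on $E^{(l)}$ by a scalar. Hence the finite group $\Sigma$ acts faithfully, and so almost freely, on the fiber of $\Gr_{m_s}(E^{(l)})$. Of the two bundles $E^{(l)}$, one has rank at most $e/2$. We take it as $E'$.
\end{proof}

We keep this $X$ and this $r$. Our aim is to show that $X/G\times\bbA^a$ is rational for some $a\le r$. The following quotients will serve as models.

\begin{example} \label{ex:matrices}
The group $\PGL_q$ acts almost freely on $\End(k^q)^2$ by simultaneous conjugation. The quotient is rational for $q=2$ by Procesi \cite{procesi}, for $q=3,4$ by Formanek \cite{formanek3, formanek4}, and for $q=5$ by Belmans \cite{belmans}. Every twist of $\End(k^q)^2$ is a vector space.
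\end{example}

\begin{example} \label{ex:gram}
Let $\PGL_4$ act on $R=\bbP\big((\Lambda^2k^4)^5\big)$. Taking Gram matrices with respect to the Pl\"ucker form defines an invariant rational map $R\dashrightarrow\bbP^{14}$. Over an algebraic closure, $\PGL_4=\SO_6/\{\pm1\}$. By Witt's theorem, $\SO_6$ acts simply transitively on the $5$-tuples with a given nondegenerate Gram matrix. So the action on $R$ is almost free, and $R/\PGL_4\sim\bbP^{14}$.

The tautological line bundle has weight $2$, so the class of $\tau_R$ is killed by $2$. Conversely, $R^\sigma$ is rational whenever the class of $\sigma$ is killed by $2$, according to Lemma \ref{lemma:weights}.iii.
\end{example}

Assume that $n_0$ divides $60$. To each prime $p\mid n_0$, we attach a power $q_p$ of $p$ dividing $n$, and a $\PGL_{q_p}$-variety $R_p$ of dimension at most $2q_p^2$. There are three cases.
\begin{itemize}
 \item[1.)] Suppose that $p$ is odd, or that $4\nmid n$, or that some $j$ has $d_j$ odd and $m_j\equiv2\bmod4$. Put $q_p:=p$ and $R_p:=\End(k^p)^2$.
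 \item[2.)] Suppose that 1.) does not apply, so $p=2$, and that some $j$ has $m_j$ odd and $d_j\equiv2\bmod4$. Put $q_2:=4$ and $R_2:=\bbP\big((\Lambda^2k^4)^5\big)$.
 \item[3.)] In the remaining case, put $q_2:=4$ and $R_2:=\End(k^4)^2$.
\end{itemize}

\begin{lemma} \label{lemma:admissible}
Let $\beta$ be a Brauer class with $\ind(\beta)\mid n$, and let $\beta_p$ be its $p$-primary part. Then $\beta$ is admissible if and only if $\beta_p=0$ for all $p\nmid n_0$, $\ind(\beta_p)\mid q_p$ for all $p\mid n_0$, and in addition $2\beta_2=0$ in case 2.).
\end{lemma}
\begin{proof}
The index is the product of the indices of the primary parts, so we may treat each prime $p\mid n$ separately. Multiplication by an integer prime to $p$ does not change the index of $\beta_p$.

If $p\nmid n_0$, then $p\nmid m_jd_j$ for some $j$. The condition for this $j$ is $\beta_p=0$.

Let $p\mid n_0$. Then $p$ divides $d_j$ or $m_j$ for each $j$, so all conditions hold if $\ind(\beta_p)\mid p$. Since $n_0\mid60$, the only other possibility is $p=2$ and $\ind(\beta_2)=4$. In that case $4\beta_2=0$. Moreover $\ind(2\beta_2)$ divides $2$, since it divides both $4$ and $\dim\Lambda^2k^4=6$. So the $j$th condition fails in exactly two situations: if $d_j$ is odd and $m_j\equiv2\bmod4$, or if $d_j\equiv2\bmod4$, $m_j$ is odd and $2\beta_2\ne0$.
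\end{proof}

\begin{prop} \label{prop:level}
If $n_0$ divides $60$, then $X/G\times\bbA^a$ is rational for
\[
  a=\begin{cases}
     n(n-1)/2&\text{if }n_0=1,\\
     n^2-1+2\sum_{p\mid n_0}q_p^2&\text{if }n_0>1.
    \end{cases}
\]
\end{prop}
\begin{proof}
Put $K:=k(X)^G$. The class of $\tau_X$ is admissible by Lemma \ref{lemma:tower}.i.

If $n_0=1$, then $\tau_X$ is trivial by Lemma \ref{lemma:admissible}. The flag variety $G/B$ is rational of dimension $a$, so
\[
  X/G\times\bbA^a\sim(X\times G/B)/G\sim X/B.
\]
This is rational by Lemma \ref{lemma:tower}.iii.

Let $n_0>1$. Put $\Gamma:=\prod_p\PGL_{q_p}$ and $R:=\prod_pR_p$. The product of the $q_p$ divides $n$, so we can identify $V$ with a direct sum of copies of $\bigotimes_pk^{q_p}$. This embeds $\Gamma$ into $G$. A $\Gamma$-torsor has one Brauer class for each $p\mid n_0$, and these are the primary parts of the class of the induced $G$-torsor. In particular, two $\Gamma$-torsors are isomorphic as soon as their induced $G$-torsors are.

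By Examples \ref{ex:matrices} and \ref{ex:gram}, $\Gamma$ acts almost freely on $R$, and $k(R)^\Gamma$ is rational. The $G$-torsor induced from $\tau_R$ has admissible class by Lemma \ref{lemma:admissible}. So Lemma \ref{lemma:tower}.ii shows that the field
\[
  L:=k(X\times R)^\Gamma
\]
is rational over $k$.

Again by Lemma \ref{lemma:admissible}, $\tau_X$ is induced from a $\Gamma$-torsor $\sigma$ over $K$, and $R^\sigma$ is rational over $K$ by the two examples. We compute the function field of the $K$-variety
\[
  Z:=(\tau_X\times R_K\times\sigma)/\Gamma
\]
in two ways.

On the one hand, $Z$ is the twist of $\tau_X\times R_K$ by $\sigma$. Hence
\[
  Z\cong\Isom(\tau_X,\tau_X)\times R^\sigma.
\]
So $K(Z)$ is purely transcendental over $K$, of transcendence degree $n^2-1+\dim R\le a$.

On the other hand, $Z$ projects onto $(\tau_X\times R_K)/\Gamma$, whose function field is $L$. The generic fiber is $\Isom(\tau_R,\sigma)$, formed over $L$. The projection $X\times R\to X$ is $\Gamma$-equivariant, so $\tau_R$ induces $\tau_X$ over $L$. The same holds for $\sigma$. Hence $\tau_R$ and $\sigma$ are isomorphic over $L$, and the generic fiber is isomorphic to their automorphism group, which is rational. So $K(Z)$ is purely transcendental over $L$, and therefore over $k$.
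\end{proof}

For one type, this bound is too weak, and we argue directly.

\begin{lemma} \label{lemma:special}
The moduli space $M_6(2,2,2,3)$ is rational.
\end{lemma}
\begin{proof}
The action on $H_1\subset\Gr_3(S^2V)$ is almost free. Let $N$ be the tautological bundle over $H_1$. The bundles $E_2$ and $N\otimes V$ both have weight $3$, and their ranks are $38$ and $18$. By Lemma \ref{lemma:weights}.ii, the second is a quotient of the first. Arguing as in Proposition \ref{prop:split}, and then applying \eqref{eq:noname} to $\End(N)^2$, we get
\[
  M_6(2,2,2,3)\sim\bbP(N\otimes V)/G\times\bbA^{20}\sim Y\times\bbA^2,
\]
where $Y:=\big(\bbP(N\otimes V)\times_{H_1}\End(N)^2\big)/G$.

Put $W:=k^3$. The isomorphisms $W^*\to N$ up to scalars form a $\PGL(W)$-torsor over $H_1$, which is open in $\bbP(W\otimes S^2V)$. Thus
\[
  Y\sim\big(\bbP(W\otimes S^2V)\times\bbP\Hom(W,V)\times\End(W)^2\big)\big/\big(\PGL(W)\times G\big).
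\]
Write $V=W\oplus W'$, where $W'$ is a second copy of $W$. The inclusion of $W$ has an open orbit in $\bbP\Hom(W,V)$. Its stabiliser is $\Lambda\rtimes\PGL(W)$, where $\PGL(W)$ acts diagonally and
\[
  \Lambda:=\{g\in\GL(V):g|_W=\mathrm{id}\}=\Hom(W',W)\rtimes\GL(W').
\]
The slice lemma yields
\[
  Y\sim\big(\bbP(W\otimes S^2V)\times\End(W)^2\big)\big/\big(\Lambda\rtimes\PGL(W)\big).
\]

Put $Q:=W\otimes(S^2V/S^2W)$. Linear projection makes an open subset of $\bbP(W\otimes S^2V)$ an equivariant affine bundle of rank $18$ over $\bbP Q$.

We claim that $\Lambda$ acts almost freely on $\bbP Q$. Write a general vector of $Q$ as $(b,c)$ with $b\in W\otimes W\otimes W'$ and $c\in W\otimes S^2W'$. An element $g\in\Lambda$ fixing the line through it preserves three general conics. So $g(w')=tw'+\varphi(w')$ for a scalar $t\ne0$ and some $\varphi\in\Hom(W',W)$. It multiplies $c$ by $t^2$, and replaces $b$ by $t(b+\varphi\cdot c)$, where $\varphi$ acts as a derivation. Hence $\varphi\cdot c=(t-1)b$. The vectors $\varphi\cdot c$ fill only $9$ of the $27$ dimensions available to $b$, so $t=1$. Then $\varphi=0$, because the conics are nondegenerate. This proves the claim.

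Now twist by the generic $\PGL(W)$-torsor over the rational field $F:=k(\End(W)^2)^{\PGL(W)}$. Let $D$ be the corresponding algebra of degree $3$. Since $Q$ has weight $3$ for $\GL(W)$, the twist of $\bbP Q$ is a projective space $P$ over $F$. The twist $\Lambda'$ of $\Lambda$ is an extension of $\GL_1(D)$ by a vector group. It is rational of dimension $18$, and its torsors over fields are trivial by Hilbert's Theorem 90. So the generic fiber of $Y$ over $F$ is birational to
\[
  P/\Lambda'\times\bbA^{18}\sim P/\Lambda'\times\Lambda'\sim P.\qedhere
\]
\end{proof}

\begin{thm} \label{mainthm}
Let $\dd=(d_1^{m_1},\ldots,d_s^{m_s})$ be a mixed type with $\sum m_j\le n-2$. Let $n_0$ be the largest divisor of $n$ all of whose prime factors divide $\delta=\gcd(m_1d_1,\ldots,m_sd_s)$. If $n_0$ divides $60$, then the moduli space $M_n(\dd)$ of complete intersections of type $\dd$ in $\bbP^{n-1}$ is rational over $k$.
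\end{thm}
\begin{proof}
By Propositions \ref{prop:split} and \ref{prop:level}, it suffices to check $r\ge a$ for all types other than the one in Lemma \ref{lemma:special}. We use Lemma \ref{lemma:hilbert} throughout.

If $n_0=1$, then $r\ge e/2\ge n^2/2>a$. So let $n_0>1$. As $n_0$ divides $60$, this excludes $n=7,8,9$.

\emph{The case $n=4$.} Here $\dd=(d_1,d_2)$ with even degrees $d_1\ge4$ and $d_2\ge6$. So $e$ is at least the coefficient of $t^6$ in $(1+t+t^2+t^3)/(1-t)^3$, which is $74$. Hence $r\ge70$, whereas $a\le47$.

\emph{The case $n=5$.} All $m_j$ are less than $5$, so all $d_j$ are divisible by $5$. Hence $r\ge h(5,10)-5=216$, whereas $a=74$.

\emph{The case $n=6$.} We have $a=43$ if $n_0=2$, and $a\le61$ in general.

Suppose $\dd'=(2,2)$. Then $\delta$ divides $4$, so $n_0=2$, and $m_sd_s$ is even. The Hilbert series $(1+t)^2/(1-t)^4$ gives $e=44$ for $d_s=3$, and $e\ge85$ for $d_s\ge4$. In both cases $m_se\ge85$, so the integer $r$ is at least $43$.

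Suppose $\dd'\ne(2,2)$. If $m_s\ge2$, then $r\ge2(h(6,3)-6)=64$. If $m_s=1$, then $n_0$ divides $d_s$, so $d_s\ne5$. For $d_s\ge6$, we get $r\ge h(6,6)-6=140$. For $d_s=4$, we have $n_0=2$ and $r\ge h(6,4)-6=60$. For $d_s=3$, we have $n_0=3$ and $\dd'=(2^{m_1})$ with $3\mid m_1$. This forces $\dd=(2,2,2,3)$, the type of Lemma \ref{lemma:special}.

\emph{The case $n\ge10$.} Suppose first that $m_s=1$ and $d_s=3$. Then $\delta=n_0=3$, so $\dd'\ne(2,2)$, and
\[
  r\ge h(n,3)-n\ge n^2+40>n^2+17=a.
\]
Otherwise $m_s\ge2$ or $e\ge2h(n,3)$. If $\dd'=(2,2)$, then $n_0$ divides $4$, and
\[
  r\ge h(n,3)>n^2+31\ge a.
\]
If $\dd'\ne(2,2)$, then
\[
  r\ge2\big(h(n,3)-n\big)\ge2n^2+80>n^2-1+2(16+9+25)\ge a.\qedhere
\]
\end{proof}

\begin{rem} \label{rem:necessary}
Suppose that $n$ divides all $d_j$. Then every class of index dividing $n$ is admissible. By Lemma \ref{lemma:tower}.ii and \eqref{eq:noname}, the function field of $(H_s\times\End(V)^2)/G$ is purely transcendental both over that of $\End(V)^2/G$ and over that of $M_n(\dd)$. So these two varieties are stably birational. Without a condition on $n_0$, the theorem would therefore imply that $\End(V)^2/G$ is stably rational for all $n$. Over $\bbC$, this is known only for the divisors of $420$; cf.\ \cite{blb, boehning}.
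\end{rem}

\begin{rem}
Let $k=\bbC$, and let $n_0$ divide $420$. The quotient $\End(\bbC^7)^2/\PGL_7$ is stably rational by Bessenrodt and Le Bruyn \cite{blb}. With $q_7:=7$ and $R_7:=\End(\bbC^7)^2$, the proof of Proposition \ref{prop:level} shows that $M_n(\dd)$ is at least stably rational.
\end{rem}

\end{document}
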